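\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Le}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Multi-place shifted nonlocal Maccari equations and their regular solitons of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, we classify the shifted nonlocal reductions of the $(N+1)$-component Maccari system for all $N$, together with their regular bright solitons of Gram type. There are fifteen reduced equations: seven two-place, seven four-place, and one eight-place. For each of them, the regular solitons of order $n$ correspond one-to-one to a set of wave numbers, a matrix in an explicit linear space, and an arbitrary vector function of $y$. No nonsingularity condition is left to check. Seven of the equations have nontrivial one-solitons. The other eight, which include the reverse $x$-space and $x$-space-time cases left open by Bayl{\i} and Pekcan, have none, but they have nonsingular solitons and dromions of every order $n\geq2$. We give two-solitons in closed form. For three equations we also find the least mass of a soliton joining two given long-wave profiles.
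\end{abstract}

\tableofcontents

\section{Introduction}

Many integrable equations with reflected arguments have been found since Ablowitz and Musslimani introduced nonlocal \cite{AM1} and shifted nonlocal \cite{AM2} reductions. Such reductions come from discrete symmetries \cite{GPZ}. In systems with several components they can couple more than two places \cite{Lou}.

The $(2+1)$-dimensional $(N+1)$-component Maccari system \cite{Mac} is
\begin{equation}\label{M}
au_{k,t}+u_{k,xx}+pu_k=0,\quad k=1,\ldots,N,\qquad p_y=\varrho_x,\quad \varrho=\sum_{k=1}^N\sigma_k|u_k|^2 .
\end{equation}
Here $u_k$ are the short waves, $p$ is the real long wave, $\sigma_k=\pm1$, and $a\neq0$ is a constant, equal to $i$ in the original model.

Pekcan \cite{Pek} studied the unshifted reductions for $N=2$. Bayl{\i} and Pekcan \cite{BP} took $N=4$, listed two-place and four-place shifted equations, and obtained one-solitons for some of them. Their method gave no nontrivial solution for the reflections $x\to-x+x_0$ and $(x,t)\to(-x+x_0,-t+t_0)$. They proposed general $N$ and further solutions as future work. G\"urses and Pekcan \cite{GP} have since carried out a similar one-soliton study for a multi-component AKNS system. The real-potential reductions used here are of the kind that Yang \cite{Yang} applied to the Manakov system, and differ from the $\mathcal{PT}$-symmetric Maccari system of \cite{Cao}.

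In this work, we treat all $N$ and all soliton orders. The main result is Theorem \ref{main}, which gives every regular Gram soliton of every reduced system exactly once. It follows that the equations solved in \cite{BP} are precisely those which have a nontrivial one-soliton, and that all the others are solved at each order $n\geq2$.

Several of our tools are known. Gram determinant solitons of \eqref{M} and of the related long-wave short-wave system appear in \cite{HC,Kanna}. Soliton potentials of the time-dependent Schr\"odinger equation, with positivity as a sufficient condition for smoothness and with the exchange $k\to-\bar k$, go back to \cite{DMKM}. For matrix wave numbers see \cite{FKRS}, and for dromions see \cite{FS,GN}. The tridiagonal form in Section 4 is due to Schwarz \cite{Sch}. What we add is a unique system of coordinates on the regular solitons in which the reflections act linearly, and the classification that results from it.

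The plan is as follows. Section 2 determines the consistent reductions, and Section 3 lists the reduced equations. Section 4 constructs the coordinates. Section 5 proves the main theorem. Section 6 contains the least soliton orders, explicit solutions, and the least mass.

\section{Shifted nonlocal reductions}

A shifted scale transformation is a map $g(x,y,t)=(\alpha_gx+x_0,\gamma_gy+y_0,\beta_gt+t_0)$ with real constants and $\alpha_g\beta_g\gamma_g\neq0$. A \emph{reduction} leaves $u_1,\ldots,u_m$ free and sets, for $k>m$,
\[
u_k=\delta_k\,u_{j(k)}\circ g_k\quad\text{or}\quad u_k=\delta_k\,\bar u_{j(k)}\circ g_k,\qquad j(k)\leq m,\quad \delta_k\in\mathbb C\setminus\{0\}.
\]
By the chain rule, $g=g_k$ carries the equations for $u_{j(k)}$ and $p$ into those for $u_k$ and $p$ when
\begin{equation}\label{cons}
a\beta_g=\alpha_g^2a\ \ (\text{respectively } a\beta_g=\alpha_g^2\bar a),\qquad \varrho=\alpha_g\gamma_g\,\varrho\circ g,\qquad p=\alpha_g^2\,p\circ g .
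\end{equation}
The reduction is \emph{consistent} if the first two relations hold for all $k$, identically in the free fields. The third is then imposed on $p$. It only restricts the integration constant in $p=D_y^{-1}\varrho_x$. We assume $\varrho\not\equiv0$, and we drop any free field that cancels from $\varrho$.

Let $X,Y,T$ be the reflections $x\to-x$, $y\to-y$, $t\to-t$. For $g\in\gen{X,Y,T}\cong\mathbb Z_2^3$ write $g(x,y,t)=(\varepsilon_1x,\varepsilon_2y,\varepsilon_3t)$. Put $u^g=u\circ g$ if $\varepsilon_3=1$, and $u^g=\bar u\circ g$ if $\varepsilon_3=-1$. A dagger denotes the conjugate transpose.

\begin{thm}\label{red}
In a consistent reduction the maps $g_k$ generate a finite group $G$ with $|G|\leq N$. After a translation of coordinates $G\subset\gen{X,Y,T}$, and after rescaling $u=(u_1,\ldots,u_m)^T$ the reduced system is
\begin{equation}\label{MG}
au_t+u_{xx}+pu=0,\qquad p_y=\sum_{g\in G}\varepsilon_1\varepsilon_2\big((u^\dagger\Sigma u)\circ g\big)_x,\qquad p\circ g=p\quad(g\in G),
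\end{equation}
with $\Sigma=\mathrm{diag}(\pm1)$. If $a$ is imaginary, every subgroup $G$ occurs. Otherwise exactly the subgroups of $\gen{X,Y}$ occur.
\end{thm}

\begin{proof}
Write $\varrho=\sum_j\sum_gs_j(g)|u_j\circ g|^2$, where each $s_j$ has finite support in $G$. Finitely many distinct maps send a generic point to distinct points, where the free fields take arbitrary values. Hence \eqref{cons} gives
\[
s_j(gh)=\alpha_h\gamma_h\,s_j(g)
\]
for $h=g_k$, and therefore for all $h\in G$. Some $s_j$ is nonzero, so its support is all of $G$. Thus $G$ is finite and $|G|\leq N$.

A finite group of affine maps fixes the mean of an orbit, which we take as the origin. Its scale factors have finite order, so they are $\pm1$. Then $s_j(g)=\varepsilon_1\varepsilon_2s_j(1)$, and rescaling gives \eqref{MG}. By \eqref{cons}, $\beta_g<0$ requires $\bar a=-a$. Conversely, for an allowed $G$ take $N=m|G|$ and the components $u_j^g$, $g\in G$, with signs $\varepsilon_1\varepsilon_2\Sigma_{jj}$.
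\end{proof}

\section{Shifted nonlocal Maccari equations}

Take $m=1$ and $\Sigma=\sigma=\pm1$. The group $\mathbb Z_2^3$ has seven subgroups of order two, seven of order four, and one of order eight. So there are fifteen nonlocal equations, and no other number of places is possible for any $N$. The shifts are restored by replacing $x,y,t$ with $x-x_0/2$, $y-y_0/2$, $t-t_0/2$. That real shifts can be removed in this way is known; see e.g.\ \cite{Com}.

The $28$ equations counted in \cite{BP} are the first fourteen of these. Each four-place equation arises there three times, once from each subgroup of order two. The fifteenth equation needs $N\geq8$. It is the eight-place equation
\begin{equation}\label{eight}
au_t+u_{xx}+\sigma u\,D_y^{-1}\big[\Lambda(x,y,t)+\Lambda(x,y,-t+t_0)\big]_x=0,\qquad a=-\bar a,
\end{equation}
where
\[
\Lambda(x,y,t)=|u(x,y,t)|^2-|u(-x+x_0,y,t)|^2-|u(x,-y+y_0,t)|^2+|u(-x+x_0,-y+y_0,t)|^2 .
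\]

\begin{remark}
Moving solitons of Hirota type force $a$ to be imaginary, whatever their order. Let $u_k=q_k/f$ and $p=2(\ln f)_{xx}$, with $q_k$ and $f$ entire in $x$ and $f$ real for real $x$. Suppose that
\[
(aD_t+D_x^2)\{q_k\cdot f\}=0,\qquad D_xD_y\{f\cdot f\}=Q,
\]
where $Q=\sum\sigma_kq_k\bar q_k$ is continued analytically in $x$. At a complex zero of $f$, the first equation and its conjugate give $2f_xQ_x=(2f_{xx}-(a+\bar a)f_t)Q$. The second gives $Q=-2f_xf_y$ and $Q_x=-2f_{xx}f_y$. Hence $(a+\bar a)f_xf_yf_t=0$. So a simple zero that moves with both $y$ and $t$ exists only if $a=-\bar a$.
\end{remark}

From now on $a$ is imaginary, and we rescale $t$ so that $a=i$.

\section{Soliton solutions of the $(N+1)$-component Maccari system}

In this section $u=(u_1,\ldots,u_N)^T$ and $\Sigma=\mathrm{diag}(\sigma_1,\ldots,\sigma_N)$.

\medskip
\noindent\textbf{Step 1: Gram solutions.} Let $K$ be an $n\times n$ matrix whose eigenvalues, the wave numbers, satisfy $k_j+\bar k_l\neq0$ for all $j,l$. Let $\phi_0$ be a cyclic vector of $K$, and let $A_0$ be the unique solution of $KA_0+A_0K^\dagger=\phi_0\phi_0^\dagger$. Put
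\[
\Theta=Kx+iK^2t,\qquad \phi=e^\Theta\phi_0,\qquad A=e^\Theta A_0e^{\Theta^\dagger}.
\]
Cyclicity means that the entries of $\phi$ are linearly independent functions of $x$. Let $\chi(y)$ be a smooth $n\times N$ matrix and $B(y)$ a Hermitian matrix with
\begin{equation}\label{By}
B_y=-\tfrac12\chi\Sigma\chi^\dagger .
\end{equation}
The \emph{Gram solution of order $n$} is
\begin{equation}\label{gram}
M=A+B,\qquad \psi=M^{-1}\phi,\qquad u=\chi^\dagger\psi,\qquad p=2(\ln\det M)_{xx}=2(\phi^\dagger\psi)_x .
\end{equation}

We check that it solves \eqref{M}. We have $M_x=\phi\phi^\dagger$ and $M_t=i(\phi_x\phi^\dagger-\phi\phi_x^\dagger)$, so $iM_t+M_{xx}=2\phi\phi_x^\dagger$. Applying $i\partial_t+\partial_x^2$ to $M\psi=\phi$ gives
\begin{equation}\label{psi}
i\psi_t+\psi_{xx}+p\psi=0 .
\end{equation}
Also $(\phi^\dagger\psi)_y=-\psi^\dagger B_y\psi=\frac12u^\dagger\Sigma u$, which gives the equation for $p$. We shall often use
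\begin{equation}\label{Minv}
(M^{-1})_x=-\psi\psi^\dagger .
\end{equation}

The usual Hirota form is $f=\det(I+AC)$, $u=\tilde\chi^\dagger(I+AC)^{-1}\phi$, with $C_y=\frac12\tilde\chi\Sigma\tilde\chi^\dagger$. It is \eqref{gram} with $(K,\phi,A,B,\chi)$ replaced by $(-K^\dagger,A^{-1}\phi,-A^{-1},-C,-\tilde\chi)$. The one-soliton of \cite{BP} is the case $n=1$ with exponential $\tilde\chi$.

\medskip
\noindent\textbf{Step 2: Regularity.} We call a Gram solution \emph{regular} if $\det M\neq0$ on $\mathbb R^3$ and $\psi(\cdot,y,0)\in L^2(\mathbb R)$ for all $y$. We call it \emph{minimal} if the rows of $\chi$ are linearly independent functions, so that every mode $\psi_j$ is present in the short waves. For minimal solutions, regularity follows from natural conditions on $u$ and $p$.

\begin{Le}\label{reg}
A minimal Gram solution is regular if $p$ is nonsingular and $\int|u(x,y,0)|^2dx$ is locally bounded in $y$.
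\end{Le}

\begin{proof}
The matrix $M$ is strictly increasing in $x$, so $\det M$ has only isolated zeros in $x$. Each would be a pole of $p$, so there are none.

Set $t=0$ and $w=v^\dagger\psi$ for $v\in\mathbb C^n$. By \eqref{By} and \eqref{Minv},
\[
w_y=\tfrac12v^\dagger M^{-1}\chi\Sigma u=\tfrac12\Big(v^\dagger M^{-1}|_{x=0}\,\chi-\int_0^xwu^\dagger dx'\Big)\Sigma u .
\]
On a compact $y$-interval this gives $\|w_y\|\leq C(1+\|w\|)$ in $L^2(-L,L)$, with $C$ independent of $L$. By Gronwall's inequality, if $w\in L^2(\mathbb R)$ for one $y$, then this holds for all $y$. If $v$ is a column of $\chi(y_1)$, then $w$ is a component of $u$ at $y=y_1$, and so is in $L^2$. By minimality these columns span $\mathbb C^n$.
\end{proof}

\noindent\textbf{Step 3: Normal form.} A \emph{Schwarz matrix} is a tridiagonal matrix
\[
K=\begin{pmatrix}\kappa+i\xi_1&-\nu_1&&\\ \nu_1&i\xi_2&\ddots&\\ &\ddots&\ddots&-\nu_{n-1}\\ &&\nu_{n-1}&i\xi_n\end{pmatrix},\qquad \kappa>0,\quad\nu_j>0,\quad\xi_j\in\mathbb R .
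\]
With it we always take the cyclic vector $\phi_0=\sqrt{2\kappa}\,e_1$. Then $K+K^\dagger=\phi_0\phi_0^\dagger$, so $A_0=I$.

\begin{Le}\label{schwarz}
Schwarz matrices correspond one-to-one, through their spectra, to unordered $n$-tuples in $\mathrm{Re}\,k>0$. In particular, $K$ is real if and only if its spectrum is invariant under conjugation.
\end{Le}

\begin{proof}
If $Kv=kv$ with $v\neq0$, then $v_1\neq0$ because $K$ is tridiagonal, and $\mathrm{Re}\,k\,|v|^2=\kappa|v_1|^2>0$.

Conversely, take any cyclic pair $(K,\phi_0)$ with spectrum in $\mathrm{Re}\,k>0$. Then $A_0=\int_{-\infty}^0\phi\phi^\dagger dx>0$ at $t=0$, and a change of basis makes $A_0=I$. In the Gram--Schmidt basis of $\phi_0,K\phi_0,\ldots$, the matrix $K$ is upper Hessenberg with positive subdiagonal. The relation $K+K^\dagger=\phi_0\phi_0^\dagger$ then makes it a Schwarz matrix.

If Schwarz matrices $K,K'$ have the same spectrum, cyclicity gives $L$ with $LK=K'L$ and $L\phi_0=\phi_0'$. Since $A_0'$ is unique, $LL^\dagger=I$. So $L$ maps one Gram--Schmidt basis to the other. Both are the standard basis, and hence $L=I$.
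\end{proof}

\begin{Le}\label{normal}
Every regular solution of order $n$ can be written with a Schwarz matrix $K$ of size $n$ and $B(y)>0$. Conversely, such data are regular, and $\int\psi\psi^\dagger dx=B^{-1}$.
\end{Le}

\begin{proof}
If $K$ is a Schwarz matrix and $B>0$, then $M>0$, and $M^{-1}$ tends to $B^{-1}$ and $0$ as $x\to-\infty$ and $x\to+\infty$. So the converse follows from \eqref{Minv}.

Now take a regular solution. The change $(K,\phi_0,B,\chi)\to(LKL^{-1},L\phi_0,LBL^\dagger,L\chi)$ preserves $u$ and $p$. So we may assume $K=K_+\oplus K_-$, with spectra in the right and left half-planes. Then
\[
A_{++}=\int_{-\infty}^x\phi_+\phi_+^\dagger\,dx'>0,\qquad A_{--}=-\int_x^\infty\phi_-\phi_-^\dagger\,dx'<0 .
\]

\emph{The block $B_{--}$ is invertible.} Fix $y$ and set $t=0$. By \eqref{Minv}, $M^{-1}$ is bounded in $x$. Suppose $B_{--}v=0$. As $x\to+\infty$,
\[
M_{--}v\to0,\qquad e^{-K_+x}M_{++}e^{-K_+^\dagger x}\to(A_0)_{++}>0,\qquad e^{-K_+x}M_{+-}\to0 .
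\]
Thus $M_{-+}M_{++}^{-1}M_{+-}\to0$, and $w=(-M_{++}^{-1}M_{+-}v,\,v)$ satisfies $Mw\to0$. Hence $v=0$.

\emph{Removal of $K_-$.} For a Hermitian matrix $H$ and $\delta=\pm1$ define
\[
L_\delta(H)=\begin{pmatrix}I&0\\-H_{--}^{-1}H_{-+}&\delta H_{--}^{-1}\end{pmatrix},\qquad
H^{[\delta]}=\begin{pmatrix}H_{++}-H_{+-}H_{--}^{-1}H_{-+}&\delta H_{+-}H_{--}^{-1}\\ \delta H_{--}^{-1}H_{-+}&-H_{--}^{-1}\end{pmatrix}.
\]
Differentiation gives $dH^{[\delta]}=L_\delta(H)^\dagger\,dH\,L_\delta(H)$. Put $L_A=L_{-1}(A)$, $L_B=L_1(B)$, and
\[
\hat A=A^{[-1]},\qquad \hat B=B^{[1]},\qquad \hat\phi=L_A^\dagger\phi,\qquad \hat\chi=L_B^\dagger\chi .
\]
Then $\hat A_x=\hat\phi\hat\phi^\dagger$, and $\hat B,\hat\chi$ satisfy \eqref{By}. Inserting $A=e^\Theta A_0e^{\Theta^\dagger}$ shows that $\hat\phi$ and $\hat A$ have the form of Step 1 with $\hat K=K_+\oplus(-K_-^\dagger)$. The vector $\hat\phi_0$ is cyclic, because $\hat A=\int_{-\infty}^x\hat\phi\hat\phi^\dagger dx'$ has determinant $\det A_{++}\det(-A_{--}^{-1})\neq0$.

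Block multiplication gives $\hat A+\hat B=L_A^\dagger ML_B$. Hence $\hat\psi=L_B^{-1}\psi$ and $\hat u=u$. Also $\hat p=p$, since $\ln|\det L_A|$ is affine in $x$. So we may assume that $K=K_+$.

\emph{Positivity.} Now $M\to B$ as $x\to-\infty$ and $M^{-1}$ is bounded, so $B$ is invertible. The signature of $M$ does not depend on $x$, and $M>0$ for large $x$. Therefore $B>0$. The change of basis in Lemma \ref{schwarz} completes the proof.
\end{proof}

\begin{Le}\label{unique}
For data in this normal form and fixed $y$, the function $p(\cdot,y,\cdot)$ determines $n$, $K$, and $B(y)$.
\end{Le}

\begin{proof}
Let $d_j=(K^j\phi)^\dagger\psi$. From \eqref{psi} and $i\phi_t+\phi_{xx}=0$ we get
\[
2d_{0,x}=p,\qquad 2d_{j+1,x}=id_{j,t}+d_{j,xx}+pd_j .
\]
Each $d_j$ tends to $0$ as $x\to-\infty$. So $p$ determines all the $d_j$, and with them the kernel
\[
\phi(z,t)^\dagger\psi(x,t)=\sum_{j\geq0}d_j(x,t)\frac{(z-x)^j}{j!}.
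\]
The entries of $\psi(\cdot,0)$ are linearly independent, since $\int\psi\psi^\dagger dx=B^{-1}$. Hence the kernel determines the span of the entries of $\phi(\cdot,0)$. This span is the solution space of $\det(\partial_z-K)w=0$, so it determines the characteristic polynomial of $K$. By Lemma \ref{schwarz} it determines $K$ and $\phi$. The kernel now gives $\psi$, and then $B^{-1}=\int\psi\psi^\dagger dx$.
\end{proof}

\noindent\textbf{Step 4: Free coordinates.} We now solve \eqref{By} together with the condition $B>0$.

\begin{thm}\label{coord}
The regular solutions of order $n$ correspond one-to-one to triples $(K,Z,c)$, where $K$ is a Schwarz matrix, $Z$ is Hermitian, and $c:\mathbb R\to\mathbb C^{n\times N}$ is an arbitrary smooth function. Put $S=c\Sigma c^\dagger$ and solve the linear equation
\begin{equation}\label{F}
F_y=-\tfrac14FS,\qquad F(0)=e^{Z/2}.
\end{equation}
Then the solution is
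\begin{equation}\label{sol}
u=c^\dagger\eta,\qquad \eta=F^\dagger(A+FF^\dagger)^{-1}\phi,\qquad p=2\big(\ln\det(A+FF^\dagger)\big)_{xx}.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $p_y\equiv0$ if and only if $S\equiv0$.
\item[(ii)] If $c_k$ is the $k$th column of $c$, then $\int|u_k|^2dx=|c_k(y)|^2$ and $|u_k|^2\leq\frac\kappa2|c_k(y)|^2$. Also $|p|\leq8\kappa\|K\|$.
\item[(iii)] If $c\in L^2(\mathbb R)$, then $|u|\leq C|c(y)|e^{-\delta|x|}$ on each bounded time interval, for some $C,\delta>0$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemmas \ref{normal} and \ref{unique}, a regular solution has a normal form with unique $K$ and $B(y)$. The matrix $\chi$ is also unique, since the entries of $\psi$ are independent. It remains to match the pairs $(B,\chi)$ with the pairs $(Z,c)$.

Given $(Z,c)$, the solution $F$ of \eqref{F} is invertible for all $y$. So $B=FF^\dagger>0$ and $\chi=Fc$ satisfy \eqref{By}, and
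\begin{equation}\label{FB}
F_y=\tfrac12B_yB^{-1}F,\qquad F(0)=B(0)^{1/2}.
\end{equation}
Conversely, given $(B,\chi)$, define $F$ by \eqref{FB}. Both $FF^\dagger$ and $B$ solve $V_y=\frac12(B_yB^{-1}V+VB^{-1}B_y)$ with the same initial value, so they are equal. Then $c=F^{-1}\chi$ and $Z=\ln B(0)$ satisfy \eqref{F}. The two constructions are inverse to each other.

Statement (i) follows from Lemma \ref{unique} and $B_y=-\frac12FSF^\dagger$. Next, $\int\eta\eta^\dagger dx=F^\dagger B^{-1}F=I$, which gives the identity in (ii). Put $\tilde B=e^{-\Theta}Be^{-\Theta^\dagger}$ and $W=(I+\tilde B)^{-1}$, so that $0<W<I$. Then
\[
|\eta|^2=\phi_0^\dagger W(I-W)\phi_0,\qquad p=2\phi_0^\dagger W_x\phi_0=4\,\mathrm{Re}\,\phi_0^\dagger WK(I-W)\phi_0 .
\]
Since $|\phi_0|^2=2\kappa$, the bounds in (ii) follow.

If $c\in L^2$, then $S$ is integrable and $B^{\pm1}$ are bounded. The matrix $W(I-W)$ is at most $\tilde B$, which decays exponentially as $x\to+\infty$. It is also at most $\tilde B^{-1}$, which decays exponentially as $x\to-\infty$. This proves (iii).
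\end{proof}

\section{Soliton solutions of the reduced shifted nonlocal Maccari systems}

Let $P=\mathrm{diag}(1,-1,1,\ldots)$. Every Schwarz matrix satisfies $K^T=PKP$, and $P\phi_0=\phi_0$. On $\mathbb C^n$ let $R_X=P$, $R_Y=I$, and let $R_T$ be complex conjugation. Extend $g\mapsto R_g$ multiplicatively, and define
\[
K^g=\begin{cases}K,&\varepsilon_1\varepsilon_3=1,\\ \bar K,&\varepsilon_1\varepsilon_3=-1,\end{cases}\qquad
Z^g=\varepsilon_1R_gZR_g,\qquad c^g(y)=R_g\,c(\varepsilon_2y),
\]
where $R_g$ acts on each column of $c$. Thus $Z^X=-PZP$, $Z^Y=Z$, and $Z^T=\bar Z$.

\begin{Le}\label{act}
Let $(u,p)$ have coordinates $(K,Z,c)$ for the sign matrix $\Sigma$. Then $(u^g,p\circ g)$ is the regular solution with coordinates $(K^g,Z^g,c^g)$ for the sign matrix $\varepsilon_1\varepsilon_2\Sigma$.
\end{Le}

\begin{proof}
It is enough to treat the generators. For $Y$, replace $F(y)$ by $F(-y)$. For $T$, conjugate \eqref{F} and \eqref{sol}, and use $\overline{\Theta(x,-t)}=\bar Kx+i\bar K^2t$.

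For $X$, put $F'=P(F^\dagger)^{-1}P$. Then $F'_y=\frac14F'PSP$ and $F'(0)=e^{Z^X/2}$. This is \eqref{F} for $Z^X$, $c^X=Pc$, and $-\Sigma$. Let primes denote the quantities built from $\bar K$ and $F'$. From $K^T=PKP$ we get $\Theta(-x,t)=-P\Theta'^\dagger P$. Therefore
\[
A(-x,t)=PA'^{-1}P,\qquad \phi(-x,t)=PA'^{-1}\phi',\qquad B=PB'^{-1}P,
\]
and so $M(-x,y,t)=PA'^{-1}M'B'^{-1}P$. Since $\ln\det A'$ is affine in $x$, we obtain $p\circ X=p'$. We also obtain $\psi\circ X=PB'\psi'$, hence $\eta\circ X=P\eta'$ and $u\circ X=(Pc)^\dagger\eta'$.
\end{proof}

A solution $(u,p)$ of \eqref{MG} gives the solution $U=(u^g)_{g\in G}$, $p$ of \eqref{M}, with $N=m|G|$ and sign blocks $\varepsilon_1\varepsilon_2\Sigma$. We call $(u,p)$ a \emph{regular soliton of order $n$} if $(U,p)$ is a regular solution of order $n$. We call it \emph{nontrivial} if $p_y\not\equiv0$.

\begin{thm}\label{main}
Let $G\subset\gen{X,Y,T}$ be a subgroup and let $m,n\geq1$. The regular solitons of order $n$ of \eqref{MG} correspond one-to-one to triples $(K,Z,c)$, where
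\begin{itemize}
\item $K$ is a Schwarz matrix with $K^g=K$ for all $g\in G$;
\item $Z$ is a Hermitian matrix with $Z^g=Z$ for all $g\in G$;
\item $c:\mathbb R\to\mathbb C^{n\times m}$ is an arbitrary smooth function.
\end{itemize}
The soliton is given by \eqref{F} and \eqref{sol} with
\begin{equation}\label{SG}
S=\sum_{g\in G}\varepsilon_1\varepsilon_2\,c^g\,\Sigma\,(c^g)^\dagger .
\end{equation}
It is smooth on $\mathbb R^3$ and satisfies (i)--(iii) of Theorem \ref{coord}.
\end{thm}

\begin{proof}
Let $(U,p)$ have coordinates $(K,Z,(c_g)_{g\in G})$, and let $h\in G$. The pair $(U^h,p\circ h)=((u^{gh})_g,p)$ is $(U,p)$ with its blocks permuted. So it has coordinates $(K,Z,(c_{gh})_g)$. By Lemma \ref{act} it also has coordinates $(K^h,Z^h,(c_g^h)_g)$, for the same sign matrix. Uniqueness in Theorem \ref{coord} gives
\[
K^h=K,\qquad Z^h=Z,\qquad c_g^h=c_{gh}.
\]
Thus $c_h=c^h$, where $c$ is the block of the identity element. This gives \eqref{SG}.

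Conversely, take a triple as in the statement. Let $((u_g)_g,p)$ be the solution of \eqref{M} with coordinates $(K,Z,(c^g)_g)$. Lemma \ref{act} gives $p\circ h=p$ and $u_g^h=u_{gh}$. Hence the block $u$ of the identity element solves \eqref{MG}, and $u_h=u^h$. The remaining statements follow from Theorem \ref{coord}.
\end{proof}

The table gives the admissible $K$ and $Z$ for the fifteen groups. Its last column is the real dimension of the space of $Z$, with $r=\lceil n/2\rceil$ and $s=\lfloor n/2\rfloor$. A star marks the eight groups that contain $X$ or $XT$.

\begin{center}
\begin{tabular}{l|l|l|c}
$G$ & $K$ & $Z$ & dimension\\ \hline
$\gen{Y}$ & any & any & $n^2$\\
$\gen{T}$, $\gen{YT}$, $\gen{Y,T}$ & real & real & $n(n+1)/2$\\
$\gen{X}^*$, $\gen{XY}$, $\gen{X,Y}^*$ & real & $PZP=-Z$ & $2rs$\\
$\gen{XT}^*$, $\gen{XYT}$, $\gen{XT,Y}^*$ & any & $P\bar ZP=-Z$ & $n(n-1)/2$\\
$\gen{X,T}^*$, $\gen{X,YT}^*$, $\gen{XY,T}$, & real & real, $PZP=-Z$ & $rs$\\
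\quad $\gen{XT,XY}^*$, $\gen{X,Y,T}^*$ & & &
\end{tabular}
\end{center}

\section{Soliton solutions of the reduced shifted nonlocal Maccari equations}

We now take $m=1$ and $\Sigma=\sigma$, and write $c=(c^{(1)},\ldots,c^{(n)})^T$.

\subsection{The least order of a nontrivial soliton}

\begin{cor}\label{order}
Put $n_G=2$ for the starred groups and $n_G=1$ for the others. A nontrivial regular soliton of order $n$ exists if and only if $n\geq n_G$. For each such $n$ and all admissible $K$ and $Z$, it can be chosen minimal and with $u$ exponentially localized in the $(x,y)$-plane, that is, as a dromion.
\end{cor}

\begin{proof}
For $n=1$ we have $S=\sigma\sum_g\varepsilon_1\varepsilon_2|c(\varepsilon_2y)|^2$. If $h=X$ or $h=XT$ lies in $G$, the terms of $g$ and $gh$ cancel, so $S\equiv0$.

For existence, take $c$ real and compactly supported in $y>0$. Choose its entries linearly independent, with $c^{(1)}c^{(2)}\not\equiv0$ if $n\geq2$. For $y>0$, only the subgroup $G_0=G\cap\gen{X,T}$ contributes to \eqref{SG}. If $n\geq2$, then
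\[
S_{12}=\sigma|G_0|\,c^{(1)}c^{(2)}\not\equiv0 .
\]
If $n=1$ and $G$ is not starred, then $S=\sigma|G_0|c^2\not\equiv0$. Localization follows from (iii).

Finally, if $v^\dagger\chi\equiv0$, then $v^\dagger F_y=0$ by \eqref{F}. So $v^\dagger F$ is a constant row that annihilates $c$, and hence $v=0$. The solution is therefore minimal.
\end{proof}

The same proof gives the same least orders for every $m$, if we use one nonzero column of $c$ for existence. The seven unstarred equations are exactly those for which \cite{BP} found solutions. For the other eight, no refinement of that method can produce a nontrivial regular one-soliton.

\subsection{Two-soliton solutions of the remaining eight equations}

Let $G$ be starred and let $\gamma(y)$ be any smooth real function. Take
\[
K=\begin{pmatrix}\kappa&-\nu\\ \nu&0\end{pmatrix},\qquad Z=b_0J,\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad c=\frac{\gamma(y)}{\sqrt2}\begin{pmatrix}1\\1\end{pmatrix},
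\]
with $b_0\in\mathbb R$. Then $c^g(c^g)^\dagger=\frac12\gamma(\varepsilon_2y)^2(I+\varepsilon_1J)$, and the multiples of $I$ cancel in \eqref{SG}. Hence $F=e^{bJ/2}$, where
\begin{equation}\label{b}
b(y)=b_0-\frac\sigma4\sum_{g\in G}\int_0^{\varepsilon_2y}\gamma(y')^2dy' .
\end{equation}
Put
\[
\nu_\pm=\frac\kappa2\pm\nu,\quad \mu^2=\nu_+\nu_-,\quad \omega=\frac{\kappa^2}2-\nu^2,\quad \zeta=x+i\kappa t,\quad C=\cosh\mu\zeta,\quad D=\frac{\sinh\mu\zeta}{\mu}.
\]
In the basis $(1,\pm1)^T/\sqrt2$ we have
\[
\phi_0=\sqrt\kappa\begin{pmatrix}1\\1\end{pmatrix},\qquad B=\begin{pmatrix}e^b&0\\0&e^{-b}\end{pmatrix},\qquad e^\Theta=e^{\kappa x/2+i\omega t}\begin{pmatrix}C&\nu_+D\\ \nu_-D&C\end{pmatrix}.
\]
Now use $\det A=e^{2\kappa x}$ and $\mathrm{adj}\,M=\mathrm{adj}\,A+B^{-1}$ in \eqref{sol}. We get $\det M=e^{\kappa x}\Delta$ and
\begin{align}
u&=\frac{\sqrt\kappa\,\gamma(y)e^{i\omega t}}{\Delta}\Big[e^{(\kappa x+b)/2}(\bar C-\nu_-\bar D)+e^{-(\kappa x+b)/2}(C+\nu_+D)\Big],\qquad p=2(\ln\Delta)_{xx},\label{two}\\
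\Delta&=2\cosh\kappa x+e^{-b}\big(|C|^2+\nu_+^2|D|^2\big)+e^{b}\big(|C|^2+\nu_-^2|D|^2\big).\nonumber
\end{align}
This formula solves all eight equations, and $\Delta\geq2$ everywhere.

\begin{ex}
For $G=\gen{X}$, $\gen{XT}$, $\gen{X,T}$, take $\gamma=2/\sqrt{|G|}$ and $b=-\sigma y$. For the other five starred groups, take $\gamma=2(1-\sigma\tanh y)/\sqrt{|G|}$ and $b=2\ln\cosh y$. If $\mu\neq0$, then \eqref{two} is a ratio of finite sums of exponentials, as in Hirota's method.
\end{ex}

\begin{ex}
For $\kappa=2$ and $\nu=1$ we have $\mu=0$, $C=1$, $D=\zeta$, and \eqref{two} becomes
\[
u=\sqrt2\,\gamma(y)\,e^{it}\,\frac{e^{x+b/2}+(1+2x+4it)\,e^{-x-b/2}}{2\cosh2x+e^b+e^{-b}(1+4x^2+16t^2)} .
\]
With $\gamma=\sqrt2\,\mathrm{sech}\,y$ and $b=-\sigma\tanh y$, this is a dromion of both the reverse $x$-space and the reverse $x$-space-time equation. With $\gamma=(1+\tanh y)\,\mathrm{sech}\,y$ and $b=2\sigma\,\mathrm{sech}^2y$, it is a dromion of the eight-place equation \eqref{eight}, written with zero shifts.
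\end{ex}

\subsection{Joining two long-wave profiles}

For the local equation with $N=1$, \eqref{By} makes $B(y)$ monotone. This restricts the pairs of profiles that $p$ can have at $y=\pm\infty$. For three of the nonlocal equations the restriction disappears, and the cost of a transition is the trace-norm distance on positive matrices \cite{Bha}.

\begin{thm}
Let $G=\gen{X}$, $\gen{XT}$, or $\gen{X,T}$. Fix admissible $K$, $Z_-$, $Z_+$, put $B_\pm=e^{Z_\pm}$, and let $\lambda_j$ be the eigenvalues of $B_-^{-1}B_+$. Among the regular solitons with this $K$ and with $B(y)\to B_\pm$ as $y\to\pm\infty$,
\[
\min\iint|u|^2dx\,dy=\frac2{|G|}\sum_{j=1}^n|\ln\lambda_j| .
\]
The minimum is attained with a compactly supported $c$.
\end{thm}

\begin{proof}
Define a Hermitian $H$ by $e^H=B_-^{-1/2}B_+B_-^{-1/2}$. Its eigenvalues are $h_j=\ln\lambda_j$. Since $Z_\pm^g=Z_\pm$, we have $R_ge^{\varepsilon_1H}R_g=e^H$, and so $H^g=H$. Choose $g_0\in G$ with $\varepsilon_1=-1$. Then $R_{g_0}$ exchanges the eigenspaces of $H$ for $h$ and $-h$. By (ii), the mass equals $\int|c|^2dy$.

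\emph{Lower bound.} Let the columns of $E$ be orthonormal eigenvectors of $H$ for all $h_j>0$. Put $V=E^\dagger B_-^{-1/2}F$, and let $\Pi=V^\dagger(VV^\dagger)^{-1}V$, an orthogonal projection. Exactly half of the terms in \eqref{SG} have a negative sign, and $|c^g|=|c|$. Therefore
\[
(\ln\det VV^\dagger)_y=-\tfrac12\,\mathrm{tr}(\Pi S)\leq\tfrac14|G|\,|c|^2 .
\]
Integration gives $\frac12\sum_j|h_j|=\sum_{h_j>0}h_j\leq\frac14|G|\int|c|^2dy$.

\emph{Attainment.} Take orthonormal eigenvectors $w_j$ of $H$ for all $h_j$ with $\sigma h_j<0$, real if $T\in G$. Put
\[
Q_j=w_jw_j^\dagger-(R_{g_0}w_j)(R_{g_0}w_j)^\dagger .
\]
The $Q_j$ commute, and $H=\sum h_jQ_j$. Take $Z=Z_-$ and $c=\sum\gamma_j(y)w_j$, where the $\gamma_j$ are real and smooth, have disjoint compact supports in $y>0$, and satisfy $\int\gamma_j^2dy=4|h_j|/|G|$. Then $S=\frac12\sigma|G|\sum\gamma_j^2Q_j$ and $\int S\,dy=-2H$. So $F$ passes from $B_-^{1/2}$ to $B_-^{1/2}e^{H/2}$, and $B$ passes from $B_-$ to $B_+$. The mass has the stated value.
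\end{proof}

\section{Concluding remarks}

We showed that, for any number of components, shifted nonlocal reductions of the Maccari system couple two, four, or eight places. For imaginary $a$ we classified the regular Gram solitons of every reduced system at every order, including repeated wave numbers. The least order is one for seven equations and two for the other eight.

The classification of solutions concerns the bright Gram family of Section 4. By Lemma \ref{reg}, it includes every minimal nonsingular member of this family with locally bounded mass. It does not cover radiation, dark solitons, or rogue waves. Determining these for the fifteen equations is a natural next problem.

\begin{thebibliography}{99}

\bibitem{AM1} M.J. Ablowitz and Z.H. Musslimani, Integrable nonlocal nonlinear Schr\"odinger equation, Phys. Rev. Lett. \textbf{110}, 064105, 2013.

\bibitem{AM2} M.J. Ablowitz and Z.H. Musslimani, Integrable space-time shifted nonlocal nonlinear equations, Phys. Lett. A \textbf{409}, 127516, 2021.

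\bibitem{GPZ} M. G\"urses, A. Pekcan, and K. Zheltukhin, Discrete symmetries and nonlocal reductions, Phys. Lett. A \textbf{384}, 2020.

\bibitem{Lou} S.Y. Lou, Multi-place physics and multi-place nonlocal systems, Commun. Theor. Phys. \textbf{72}, 057001, 2020.

\bibitem{Mac} A. Maccari, Universal and integrable nonlinear evolution systems of equations in (2+1) dimensions, J. Math. Phys. \textbf{38}, 4151, 1997.

\bibitem{Pek} A. Pekcan, Local and nonlocal (2+1)-dimensional Maccari systems and their soliton solutions, Phys. Scr. \textbf{96}, 035217, 2021.

\bibitem{BP} S. Bayl{\i} and A. Pekcan, Shifted nonlocal reductions of 5-component Maccari system, arXiv:2504.09176.

\bibitem{GP} M. G\"urses and A. Pekcan, Multi-place shifted nonlocal reductions of a multi-component AKNS system, arXiv:2605.08926.

\bibitem{Yang} J. Yang, Physically significant nonlocal nonlinear Schr\"odinger equation and its soliton solutions, Phys. Rev. E \textbf{98}, 042202, 2018.

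\bibitem{Cao} Y. Cao, Y. Cheng, B.A. Malomed, and J. He, Rogue waves and lumps on the non-zero background in the $\mathcal{PT}$-symmetric nonlocal Maccari system, arXiv:2012.13508.

\bibitem{HC} Z. Han and Y. Chen, General mixed multi-soliton solution to the multi-component Maccari system, arXiv:1706.05498.

\bibitem{Kanna} T. Kanna, M. Vijayajayanthi, K. Sakkaravarthi, and M. Lakshmanan, Higher dimensional bright solitons and their collisions in multicomponent long wave-short wave system, arXiv:0810.2868.

\bibitem{DMKM} B.A. Dubrovin, T.M. Malanyuk, I.M. Krichever, and V.G. Makhankov, Exact solutions of the time-dependent Schr\"odinger equation with self-consistent potentials, Sov. J. Part. Nucl. \textbf{19}, 252--269, 1988.

\bibitem{FKRS} B. Fritzsche, B. Kirstein, I.Ya. Roitberg, and A.L. Sakhnovich, Pseudo-exponential-type solutions of wave equations depending on several variables, arXiv:1305.2178.

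\bibitem{FS} A.S. Fokas and P.M. Santini, Dromions and a boundary value problem for the Davey--Stewartson 1 equation, Physica D \textbf{44}, 99--130, 1990.

\bibitem{GN} C.R. Gilson and J.J.C. Nimmo, A direct method for dromion solutions of the Davey--Stewartson equations and their asymptotic properties, Proc. R. Soc. Lond. A \textbf{435}, 339--357, 1991.

\bibitem{Sch} H.-R. Schwarz, Ein Verfahren zur Stabilit\"atsfrage bei Matrizen-Eigenwertproblemen, Z. Angew. Math. Phys. \textbf{7}, 473--500, 1956.

\bibitem{Com} A. Pekcan, Comment on ``Space-time shifted solitons and solution interactions for a generalized nonlocal nonlinear Schr\"odinger equation'', arXiv:2609.05483.

\bibitem{Bha} R. Bhatia, On the exponential metric increasing property, Linear Algebra Appl. \textbf{375}, 211--220, 2003.

\end{thebibliography}
\end{document}
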